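\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathrm T}
\newcommand{\E}{\mathscr E}
\newcommand{\HR}{\mathscr R}
\newcommand{\MR}{\mathscr M}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cof}{\operatorname{Cof}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{The range of the magneto-resistance\\ in three-dimensional composites}
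\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Briane and Pater proved that the effective magneto-resistance of a three-dimensional composite dominates the average of the local one. We determine which values the difference can take. As a biquadratic form in the magnetic field and the current, it is a sum of squares, a property strictly stronger than non-negativity, and it obeys an upper bound governed by the Hall mobility. These conditions are optimal. When the contrast is unrestricted, they describe exactly the closure of the set of triples formed by the effective resistivity, the effective Hall tensor and this difference. Optimality follows from a characterization of the effective resistivity at all field strengths: the div-curl identity is the only constraint on it. The isotropic case is solved in closed form.
\end{abstract}

\section{Introduction}

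The resistivity $\rho(h)$ of a conductor placed in a magnetic field $h\in\R^3$ obeys the Onsager relation $\rho(-h)=\rho(h)^\T$. At low field it therefore reads
\begin{equation}\label{exp}
\rho(h)=\rho+\HR(h)+\MR(h,h)+o(|h|^2),
\end{equation}
where the Hall tensor $\HR(h)$ is antisymmetric and the magneto-resistance $\MR(h,h)$ is symmetric. For an isotropic conductor $\HR(h)j=r\,h\times j$, and $r/\rho$ is the Hall mobility. The effective resistivity $\rho_*(h)$ of a composite has an expansion of the same form, with coefficients $\rho_*$, $\HR_*$, $\MR_*$.

The effective Hall tensor was expressed in terms of the unperturbed currents by Bergman \cite{Ber}, and in the setting of $H$-convergence by Briane and Milton \cite{BM1}. The second-order term was studied by Briane \cite{Bri} in dimension two, and by Briane and Pater \cite{BP} in dimension three. For a periodic composite, the main theorem of \cite{BP} states that every unperturbed current $j$ satisfies
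\begin{equation}\label{BPineq}
\Delta(h,h)\langle j\rangle\cdot\langle j\rangle:=\MR_*(h,h)\langle j\rangle\cdot\langle j\rangle-\big\langle\MR(h,h)j\cdot j\big\rangle\ \ge\ 0,
\end{equation}
and identifies the case of equality. We call $\Delta$ the \emph{gap}. It is the part of the magneto-resistance created by the microstructure. The same paper shows that the analogues of $\Delta$ at higher even orders may have eigenvalues of both signs.

Other results on the range of these quantities concern mostly the first-order term or given phases. Milton \cite{Mil88} described the effective tensors of planar two-phase media, and strong-field bounds in dimension three were derived in \cite{BM2}. Kern and Milton \cite{KM1,KM2} recently bounded the effective Hall tensor, proved that the effective mobility cannot exceed the mobility of the phases, and proposed the description of the whole $G$-closure as a goal. In the absence of a magnetic field, Bogdan \cite{Bog} characterized the isotropic two-phase conductivity functions through limits of resistor networks. We know of no general improvement of \eqref{BPineq}, nor of any description of the possible gaps.

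\bigskip

This paper gives the optimal form of \eqref{BPineq}. Under the assumptions of \cite{BP}, we first prove that there are matrices $B_1,\dots,B_9$ such that
\begin{equation}\label{sos}
\Delta(h,h)\,j\cdot j=\sum_{k=1}^9(B_kh\cdot j)^2\qquad\text{for all }h,j\in\R^3 .
\end{equation}
This excludes an open set of tensors allowed by \eqref{BPineq} (see Remark~\ref{choi}). We also bound $\Delta$ from above in terms of the largest local mobility $\mu$. The two bounds define a convex set $\K_\mu$ of triples $(\rho_*,\HR_*,\Delta)$, given by linear matrix inequalities. We then prove that nothing more can be said (see Theorem~\ref{main}). Every point of $\K_\mu$ is approached by periodic composites of four isotropic phases, and every interior point is attained exactly by a periodic composite of finitely many isotropic phases.

For an isotropic response, the gap reduces to a transverse coefficient $m_\perp$ and a longitudinal coefficient $m_\parallel$. Let $\mu_*$ be the effective mobility and normalize $\mu=1$. Inequality \eqref{BPineq} says that $m_\perp,m_\parallel\ge0$. The exact range (see Proposition~\ref{iso}) is
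\begin{equation}\label{isorange}
m_\perp,\,m_\parallel\ge0,\qquad 2m_\perp+m_\parallel\le2(1-\mu_*^2),\qquad
\max\big(m_\parallel,\tfrac32m_\parallel-2m_\perp\big)\le\min\big(1,\,2-2|\mu_*|\big).
\end{equation}

The optimality is a consequence of a result which involves no expansion in $h$ (see Theorem~\ref{allfields}). The current correctors $J(h)$ of a periodic composite satisfy the div-curl identity
\begin{equation}\label{introdc}
\big\langle J(h')^\T\rho(h)J(h)\big\rangle=\rho_*(h)\qquad\text{for all }h,h'.
\end{equation}
We show that any function $\rho_*(h)$ for which \eqref{introdc} can be solved algebraically, with no differential constraint on $J$, is a limit of effective resistivities. This solves the $G$-closure problem, simultaneously at all fields, for arbitrary phases mixed with a very good and a very poor conductor. It also tells what replaces \eqref{BPineq} at higher orders (see Proposition~\ref{ray}).

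Like \eqref{BPineq}, our bounds do not depend on the contrast, and they are optimal among such bounds. We do not determine the range at a prescribed finite contrast (see Remark~\ref{contrast}).

\bigskip

Several tools come from earlier work. The description of effective tensors as Schur complements in a Hilbert space is classical \cite{Mil02}. The upper bound is a form of the Schwarz inequality for completely positive maps \cite{Choi74}, and the use of \eqref{introdc} as an interpolation condition is in the spirit of Agler's theorem \cite{AM}. Highly conducting wires were used by Camar-Eddine and Seppecher \cite{CS} to realize diffusion functionals in dimension three, and the picture of a metamaterial as a circuit of Hall elements appears in \cite{KMKW}. The additional idea here is to view an arbitrary Schur complement as the conductivity of an insulated cylinder in a space of higher dimension, and to wire a lattice model of this cylinder inside $\R^3$.

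Section~\ref{sec2} sets the framework. Section~\ref{sec3} contains the main results and the higher-order terms. The microstructures are built in Section~\ref{sec4}, and Section~\ref{sec5} treats the isotropic case.

\subsection*{Notations}
\begin{itemize}
\item $|\cdot|$ is the euclidean norm of a vector or the operator norm of a matrix, and $\|\cdot\|$ is the Frobenius norm. The canonical basis is $(e_i)$, and $h\otimes j:=hj^\T$.
\item A square matrix is \emph{coercive} if its symmetric part is positive definite.
\item $\E(h)$ is the antisymmetric matrix such that $\E(h)j=h\times j$. One has $|\E(h)|=|h|$ and $V^\T\E(h)V=\E(\Cof(V)^\T h)$ for $V\in\R^{3\times3}$.
\item If $\mathscr L(h)$ is a matrix with three columns, linear in $h\in\R^3$, we set
\[
\mathscr L[X]:=\sum_{i,k=1}^3X_{ik}\,\mathscr L(e_i)e_k\qquad\text{for }X\in\R^{3\times3}.
\]
Thus $\mathscr L[h\otimes j]=\mathscr L(h)j$, and replacing $\mathscr L(h)$ by $\mathscr L(h)V$ turns $\mathscr L[X]$ into $\mathscr L[XV^\T]$.
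\item $\mathcal M(\alpha,\beta;\Omega)$ is the set of measurable matrix fields $A$ on $\Omega$ with $A\xi\cdot\xi\ge\alpha|\xi|^2$ and $A^{-1}\xi\cdot\xi\ge\beta^{-1}|\xi|^2$.
\item Periodic means $\Z^3$-periodic, and $\langle\cdot\rangle$ is the average over $Y:=(0,1)^3$.
\end{itemize}

\section{The effective magneto-resistance and the gap}\label{sec2}

\subsection{The general case}\label{general}

We adopt the assumptions of \cite{BP}. Let $\Omega$ be a regular bounded domain of $\R^3$. For $h$ in a ball centered at $0$, let $\sigma_\e(h)\in\mathcal M(\alpha,\beta;\Omega)$ satisfy $\sigma_\e(-h)=\sigma_\e(h)^\T$ and $H$-converge to $\sigma_*(h)$ in the sense of \cite{MT}. Assume that $\sigma_\e(h)(x)$ is of class $\mathscr C^2$ in $h$, and that its derivatives of order at most two are Lipschitz in $h$, uniformly in $\e$ and $x$. The resistivities $\rho_\e(h):=\sigma_\e(h)^{-1}$ and $\rho_*(h):=\sigma_*(h)^{-1}$ expand as in \eqref{exp}, and $\HR_\e$, $\MR_\e$ are bounded in $L^\infty(\Omega)$. We omit the argument $h$ when $h=0$. There is thus a constant $\mu>0$ such that
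\begin{equation}\label{mob}
\big|\sigma_\e^{1/2}\,\HR_\e(h)\,\sigma_\e^{1/2}\big|\le\mu\,|h|\qquad\text{a.e. in }\Omega,\ \text{for all }h\in\R^3 .
\end{equation}
This is not an extra assumption. For isotropic phases it says that $\mu$ bounds the modulus of the mobility.

Let $P_\e(h):=DU_\e(h)$ be the corrector, where $\Div(\sigma_\e(h)DU_\e(h))=\Div\sigma_*(h)$ in $\Omega$ and $U_\e(h)=x$ on $\partial\Omega$. Denote by $P^0_\e$, $P^1_\e(h)$ its terms of order zero and one in $h$. The corresponding terms of the current $\sigma_\e(h)P_\e(h)$ are
\begin{equation}\label{SigXi}
\Sigma_\e:=\sigma_\e P_\e^0,\qquad \Xi_\e(h):=\sigma_\e P^1_\e(h)-\sigma_\e\HR_\e(h)\Sigma_\e .
\end{equation}
Set $\Xi_*(h):=-\sigma_*\HR_*(h)\sigma_*$. All limits below are weak limits in $L^1(\Omega)$, along a subsequence. The gap is defined by
\[
\sigma_*\Delta(h,h)\sigma_*:=\sigma_*\MR_*(h,h)\sigma_*-\lim\Sigma_\e^\T\MR_\e(h,h)\Sigma_\e ,
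\]
which agrees with \eqref{BPineq} in the periodic case. Theorem~3.1 of \cite{BP} is the inequality $\Delta(h,h)\ge0$. We only use the following facts from that paper.

\begin{Prop}[{\cite[Section 2.2 and Theorem 2.1]{BP}}]\label{recall}
For some $p>2$, the sequences $P_\e^0$, $P_\e^1(h)$, $\Sigma_\e$, $\Xi_\e(h)$ converge weakly in $L^p(\Omega)^{3\times3}$ to $I_3$, $0$, $\sigma_*$, $\Xi_*(h)$ respectively. The columns of the first two are gradients, and the columns of the last two have a divergence independent of $\e$. Moreover,
\begin{equation}\label{gapformula}
\sigma_*\Delta(h,h)\sigma_*=\lim\Xi_\e(h)^\T\rho_\e\,\Xi_\e(h)-\Xi_*(h)^\T\rho_*\,\Xi_*(h).
\end{equation}
\end{Prop}

By \eqref{gapformula}, the gap does not depend on $\MR_\e$. In the constructions we may therefore take $\MR_\e=0$, and then $\Delta=\MR_*$.

\subsection{The periodic case}

For periodic fields of $L^2_{\rm loc}(\R^3)^3$ one has
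\begin{equation}\label{hill}
\langle e\cdot j\rangle=\langle e\rangle\cdot\langle j\rangle\qquad\text{if $e$ is curl free and $j$ is divergence free.}
\end{equation}
Let $\rho(y)$ be periodic, bounded and uniformly coercive. Its current corrector is the periodic matrix field $J$ with $\langle J\rangle=I_3$, such that the columns of $J$ are divergence free and those of $\rho J$ are curl free. The effective resistivity is $\rho_*=\langle\rho J\rangle$, and that of $\rho^\T$ is $\rho_*^\T$. Identity \eqref{introdc} is a case of \eqref{hill}.

The first lemma is a variant of the hypercircle estimate of Prager and Synge \cite{PS}. Its constant does not depend on the contrast.

\begin{Lem}\label{hyper}
Let $\sigma(y)$ be a bounded periodic conductivity with $\sigma\xi\cdot\xi\ge\gamma\,c\,|\xi|^2$, where $\gamma>0$ and the periodic function $c$ has a positive lower bound. For all $e,j$ as in \eqref{hill},
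\[
\big|\langle j\rangle-\sigma_*\langle e\rangle\big|^2\le\gamma^{-1}\,|\sigma_*|\,\big\langle c^{-1}|j-\sigma e|^2\big\rangle .
\]
\end{Lem}

\begin{proof}
Let $e'$ be the periodic curl free field with a given unit mean $\lambda'$, such that $\sigma^\T e'$ is divergence free. By \eqref{hill}, we have $\langle(j-\sigma e)\cdot e'\rangle=(\langle j\rangle-\sigma_*\langle e\rangle)\cdot\lambda'$ and $\gamma\langle c|e'|^2\rangle\le\sigma_*\lambda'\cdot\lambda'\le|\sigma_*|$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

The second lemma is the cell problem in abstract form.

\begin{Lem}\label{abstract}
Let $\mathcal H$ be a real Hilbert space, $V:\R^3\to\mathcal H$ an injective linear map, and $\Pi$ an orthogonal projection with $\Pi V=0$. Let $K(h)$ be antisymmetric operators, linear in $h$, with $|K(h)|\le\mu|h|$. There is a unique linear map $\hat J(h):\R^3\to\mathcal H$ such that $\hat J(h)-V$ takes its values in the range of $\Pi$ and $\Pi(I+K(h))\hat J(h)=0$. The matrix $\hat\rho(h):=V^\T(I+K(h))\hat J(h)$ is coercive and continuous in $h$, and
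\begin{gather}
\hat J(h')^\T\big(I+K(h)\big)\hat J(h)=\hat\rho(h)\qquad\text{for all }h,h',\label{absdc}\\
\Big|\hat\rho(h)-V^\T V-V^\T K(h)V-\big(\Pi K(h)V\big)^\T\Pi K(h)V\Big|\le\mu^3|h|^3\,|V^\T V|.\label{absexp}
\end{gather}
\end{Lem}

\begin{proof}
The operator $S:=\Pi K(h)\Pi$ is antisymmetric, so $|(I+S)^{-1}|\le1$ and $|(I+S)^{-1}-I|\le\mu|h|$. The unique solution is $\hat J(h)=V-(I+S)^{-1}\Pi K(h)V$, whence
\[
\hat\rho(h)=V^\T V+V^\T K(h)V+\big(\Pi K(h)V\big)^\T(I+S)^{-1}\Pi K(h)V .
\]
This gives \eqref{absexp} and the continuity. Identity \eqref{absdc} holds because $\hat J(h')-V$ takes its values in the range of $\Pi$. For $h'=h$ it yields $\hat\rho(h)j\cdot j=|\hat J(h)j|^2\ge|Vj|^2$.
\end{proof}

Consider a periodic resistivity $\rho(y)+\HR(h)(y)$ satisfying \eqref{mob}. Take $\mathcal H:=L^2(Y)^3$, $V:=\rho^{1/2}J(0)$ and $K(h):=\rho^{-1/2}\HR(h)\rho^{-1/2}$. Let $\Pi$ project on the fields $\rho^{1/2}j$, where $j$ is periodic and divergence free with mean zero. Then $\hat J(h)=\rho^{1/2}J(h)$ and $\hat\rho(h)=\rho_*(h)$. Consequently,
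\begin{equation}\label{remainder}
\big|\rho_*(h)-\rho_*-\HR_*(h)-\Delta(h,h)\big|\le\mu^3|h|^3\,|\rho_*|,
\end{equation}
whatever the contrast.

\section{Optimal comparison between the effective and the local magneto-resistance}\label{sec3}

\subsection{The main result}

We consider triples $(\rho,\HR,\Delta)$, where $\rho$ is a symmetric $3\times3$ matrix, $\HR(h)$ is antisymmetric and linear in $h$, and $\Delta(h,h)$ is symmetric and quadratic in $h$. They form a vector space of dimension $6+9+36=51$.

\begin{Def}\label{defK}
The triple $(\rho,\HR,\Delta)$ belongs to $\K_\mu$ if $\rho$ is positive definite and there exist finitely many matrices $V_a\in\R^{3\times3}$, signs $s_a=\pm1$, and a quadratic form $G$ on $\R^{3\times3}$ such that, for all $h,j\in\R^3$ and $X\in\R^{3\times3}$,
\begin{gather}
\rho=\sum_aV_a^\T V_a,\qquad \HR(h)=\mu\sum_as_a\,V_a^\T\E(h)V_a,\label{K1}\\
\Delta(h,h)\,j\cdot j=G(h\otimes j),\label{K2}\\
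0\le G(X)\le\mu^2\sum_a\big|\E[XV_a^\T]\big|^2-\rho^{-1}\HR[X]\cdot\HR[X].\label{K3}
\end{gather}
\end{Def}

The sums over $a$ are linear functions of the two matrices $T_\pm:=\sum_{s_a=\pm1}V_a\otimes V_a$, which are arbitrary non-negative symmetric $9\times9$ matrices. Membership in $\K_\mu$ is thus a system of linear matrix inequalities in $(T_+,T_-,G)$.

\begin{Theo}\label{main}
The set $\K_\mu$ is a convex cone with non-empty interior, closed in $\{\rho>0\}$. Moreover:
\begin{itemize}
\item[(i)] Under the assumptions of Section~\ref{general}, $(\rho_*,\HR_*,\Delta)(x)\in\K_\mu$ for a.e. $x\in\Omega$.
\item[(ii)] Every element of $\K_\mu$ is a limit of triples $(\rho_*,\HR_*,\Delta)$ of periodic composites made of the four isotropic phases with resistivities
\[
I_3+\mu\,\E(h),\qquad I_3-\mu\,\E(h),\qquad \kappa\,I_3,\qquad\kappa^{-1}I_3,
\]
where $\kappa>0$ depends on the composite.
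\item[(iii)] Every interior point of $\K_\mu$ is exactly the triple of a periodic composite made of finitely many isotropic phases satisfying \eqref{mob}.
\end{itemize}
\end{Theo}

\begin{Cor}\label{cor}
Under the assumptions of Section~\ref{general}, the gap has the form \eqref{sos} at a.e. point of $\Omega$, and
\begin{equation}\label{twosided}
0\le\Delta(h,h)\le\mu^2|h|^2\rho_*-\HR_*(h)^\T\sigma_*\HR_*(h).
\end{equation}
The closure of the set of the gaps of all composites is exactly the set of the tensors \eqref{sos}.
\end{Cor}

\begin{Rem}\label{choi}
Inequality \eqref{BPineq} only says that $G$ is non-negative on the matrices of rank one. Here is an explicit constraint which it misses. Let $d_{ik}$ and $c_{ik}$ be the coefficients of $h_i^2j_k^2$ and $h_ih_kj_ij_k$ in $\Delta(h,h)j\cdot j$, and let $g$ be the polar form of $G$. Then
\[
0\le G(I_3)=\sum_id_{ii}+\sum_{i<k}\big(c_{ik}-2g(e_i\otimes e_k,e_k\otimes e_i)\big)\le\sum_id_{ii}+\sum_{i<k}\big(c_{ik}+2\sqrt{d_{ik}d_{ki}}\big).
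\]
Choi \cite{Choi75} showed that the form
\[
\sum_ih_i^2j_i^2+2\,(h_1^2j_2^2+h_2^2j_3^2+h_3^2j_1^2)-2\sum_{i<k}h_ih_kj_ij_k
\]
is non-negative but is not a sum of squares. For this form the last member above equals $-3$. Hence no tensor close to it is the gap of a composite, although such tensors may be positive definite for all $h\ne0$.
\end{Rem}

Parts (ii) and (iii) rest on a theorem valid at any field strength. Let $\Theta$ be a compact metric space of parameters, for instance a ball of magnetic fields. A \emph{phase} is a continuous map $\tau$ from $\Theta$ into the coercive $3\times3$ matrices. Let $\F$ be a set of phases, compact for the uniform norm. An \emph{$\F$-composite} is a periodic resistivity
\[
\rho(\theta)(y)=c(y)\,\tau_y(\theta),\qquad\tau_y\in\F,
\]
measurable in $y$, where the scalar function $c>0$ and its inverse are bounded.

\begin{Theo}\label{allfields}
For a continuous map $\hat\rho$ from $\Theta$ into the coercive $3\times3$ matrices, the following statements are equivalent:
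\begin{itemize}
\item[(a)] $\hat\rho$ is a uniform limit on $\Theta$ of effective resistivities of $\F$-composites.
\item[(b)] For any $\theta_1,\dots,\theta_M\in\Theta$, there exist finitely many phases $\tau_a\in\F$ and matrices $J_a^k\in\R^{3\times3}$ such that
\begin{equation}\label{gram}
\sum_a(J_a^l)^\T\tau_a(\theta_k)\,J_a^k=\hat\rho(\theta_k)\qquad\text{for all }k,l\in\{1,\dots,M\}.
\end{equation}
\end{itemize}
Moreover, if (b) holds and $\tau_0$ is any phase, then $\hat\rho$ is a uniform limit of effective resistivities of periodic composites, each made of finitely many phases of $\F$ and of the two phases $\kappa\tau_0$, $\kappa^{-1}\tau_0$ for some $\kappa>0$.
\end{Theo}

Theorem~\ref{allfields} is proved in Section~\ref{sec4}. We also need an algebraic lemma. Let $\mathcal C_\mu$ be the set of the triples $(\rho,\HR,Q)$, where $Q$ is a quadratic form on $\R^{3\times3}$, for which there are $V_a$, $s_a$ satisfying \eqref{K1} and
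\[
Q(X)\le\mu^2\sum_a\big|\E[XV_a^\T]\big|^2\qquad\text{for all }X .
\]

\begin{Lem}\label{cone}
The set $\mathcal C_\mu$ is a closed convex cone. For any $B\in\R^{3\times3}$, it is stable under
\begin{equation}\label{congr}
(\rho,\HR,Q)\mapsto\big(B^\T\rho B,\ B^\T\HR B,\ X\mapsto Q(XB^\T)\big).
\end{equation}
If $\rho>0$ and $|\rho^{-1/2}\HR(h)\rho^{-1/2}|\le\mu|h|$ for all $h$, then $\big(\rho,\HR,X\mapsto\rho^{-1}\HR[X]\cdot\HR[X]\big)\in\mathcal C_\mu$.
\end{Lem}

\begin{proof}
The conditions are linear in $T_\pm\ge0$, and $\tr T_++\tr T_-=\tr\rho$. This gives the first assertion. The second one follows by replacing $V_a$ with $V_aB$.

For the third one, \eqref{congr} allows us to assume that $\rho=I_3$. Then $\HR(h)=\mu\,\E(Ah)$ with $|A|\le1$. By the singular value decomposition, $A$ is a convex combination $\sum_at_aO_a$ of orthogonal matrices. Set $s_a:=\det O_a$ and $V_a:=\sqrt{t_a}\,O_a^\T$. Since $\E(O_ah)=s_aO_a\E(h)O_a^\T$, we obtain \eqref{K1} and $\HR[X]=\mu\sum_at_as_aO_a\E[XO_a]$. By convexity,
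\[
|\HR[X]|^2\le\mu^2\sum_at_a\big|\E[XO_a]\big|^2=\mu^2\sum_a\big|\E[XV_a^\T]\big|^2 .\qedhere
\]
\end{proof}

\noindent\textit{Proof of Theorem~\ref{main}.}
The function $(\rho,v)\mapsto\rho^{-1}v\cdot v$ is convex and positively homogeneous of degree one, so $\K_\mu$ is a convex cone. It is closed in $\{\rho>0\}$ because $T_\pm$ and $G$ are bounded in terms of $\rho$. The nine matrices $V_a=e_i\otimes e_k/\sqrt3$ give
\begin{equation}\label{nine}
\rho=I_3,\qquad\HR=0,\qquad\sum_a\big|\E[XV_a^\T]\big|^2=\tfrac23\|X\|^2 .
\end{equation}
Hence $\K_\mu$ contains $(I_3,0,\Delta)$ for an open set of tensors $\Delta$. By Lemma~\ref{cone}, it also contains $(\rho,\HR,0)$ for an open set of pairs $(\rho,\HR)$. Being convex, it has a non-empty interior.

\step{Proof of (i).} For a constant matrix $X$, set
\[
\xi_\e:=\Xi_\e[X],\qquad g_\e:=P^1_\e[X],\qquad f_\e:=\HR_\e[X\Sigma_\e^\T].
\]
By \eqref{SigXi}, $f_\e=g_\e-\rho_\e\xi_\e$. Products of two of these fields are bounded in $L^{p/2}(\Omega)$. Up to a subsequence, we may therefore define two quadratic forms in $X$, depending on $x$, by
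\[
\Gamma(X):=\lim\rho_\e\xi_\e\cdot\xi_\e,\qquad Q(X):=\lim\sigma_\e f_\e\cdot f_\e .
\]
Proposition~\ref{recall} and the div-curl lemma \cite{MT} give
\begin{gather*}
\Sigma_\e^\T\rho_\e\Sigma_\e\rightharpoonup\sigma_*,\qquad \Sigma_\e^\T\rho_\e\xi_\e=(P^0_\e)^\T\xi_\e\rightharpoonup\Xi_*[X],\qquad g_\e\cdot\xi_\e\rightharpoonup0,\\
\Sigma_\e^\T\HR_\e(h)\Sigma_\e=\Sigma_\e^\T P^1_\e(h)-(P_\e^0)^\T\Xi_\e(h)\rightharpoonup\sigma_*\HR_*(h)\sigma_* .
\end{gather*}
For $\lambda\in\R^3$, the limit of $\rho_\e(\xi_\e-\Sigma_\e\lambda)\cdot(\xi_\e-\Sigma_\e\lambda)\ge0$ yields
\[
\Gamma(X)-2\,\Xi_*[X]\cdot\lambda+\sigma_*\lambda\cdot\lambda\ge0 .
\]
Outside one negligible set this holds for all rational $(X,\lambda)$, hence for all $(X,\lambda)$. We minimize in $\lambda$. We also pass to the limit in $\sigma_\e f_\e\cdot f_\e\ge\rho_\e\xi_\e\cdot\xi_\e-2g_\e\cdot\xi_\e$. This gives, a.e. in $\Omega$ and for all $X$,
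\begin{equation}\label{sandwich}
\rho_*\Xi_*[X]\cdot\Xi_*[X]\le\Gamma(X)\le Q(X).
\end{equation}

By \eqref{mob} and Lemma~\ref{cone}, the triple $\big(\Sigma_\e^\T\rho_\e\Sigma_\e,\ \Sigma_\e^\T\HR_\e\Sigma_\e,\ X\mapsto\sigma_\e f_\e\cdot f_\e\big)$ lies in $\mathcal C_\mu$ a.e. in $\Omega$. As $\mathcal C_\mu$ is closed and convex, so does its weak limit $(\sigma_*,\sigma_*\HR_*\sigma_*,Q)$. By \eqref{sandwich} we may replace $Q$ with $\Gamma$. Applying \eqref{congr} with $B=\rho_*(x)$, we get
\[
\big(\rho_*,\ \HR_*,\ X\mapsto\Gamma(X\rho_*)\big)\in\mathcal C_\mu .
\]
Now set $G(X):=\Gamma(X\rho_*)-\sigma_*\HR_*[X]\cdot\HR_*[X]$. The upper bound in \eqref{K3} has just been proved. Since $\Xi_*[X\rho_*]=-\sigma_*\HR_*[X]$, the lower bound is the first inequality of \eqref{sandwich}, and \eqref{K2} is formula \eqref{gapformula}.

\step{Proof of (ii).} Let $(\rho,\HR,\Delta)\in\K_\mu$, with associated $G$ and $(V_a,s_a)_{1\le a\le N}$. Stack the matrices $V_a$ into a map $V:\R^3\to\R^{3N}$, and let $K(h)$ be block diagonal with blocks $\mu s_a\E(h)$. By \eqref{K1}, $V^\T V=\rho$ and $V^\T K(h)V=\HR(h)$. Let $b(X)$ be the component of $K[XV^\T]$ orthogonal to the range of $V$. The other component is $V\rho^{-1}\HR[X]$, so \eqref{K3} reads $0\le G(X)\le|b(X)|^2$. Hence there is a symmetric matrix $0\le C\le I_{3N}$, vanishing on the orthogonal complement of the range of $b$, such that $G(X)=Cb(X)\cdot b(X)$. In particular $CV=0$. In $\R^{3N}\oplus\R^{3N}$, define
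\[
\Pi:=\begin{pmatrix}C&(C-C^2)^{1/2}\\(C-C^2)^{1/2}&I_{3N}-C\end{pmatrix},\qquad
\widetilde V:=\begin{pmatrix}V\\0\end{pmatrix},\qquad\widetilde K(h):=\begin{pmatrix}K(h)&0\\0&K(h)\end{pmatrix}.
\]
Then $\Pi$ is an orthogonal projection, $\Pi\widetilde V=0$, and $|\Pi\widetilde K(h)\widetilde Vj|^2=G(h\otimes j)$. Lemma~\ref{abstract} provides a function
\begin{equation}\label{target}
\hat\rho(h)=\rho+\HR(h)+\Delta(h,h)+O(|h|^3).
\end{equation}
By \eqref{absdc}, it satisfies condition (b) of Theorem~\ref{allfields}, where $\Theta$ is the closed unit ball and $\F=\{I_3\pm\mu\,\E(h)\}$. Take $\tau_0=I_3$. For each $\delta\in(0,1)$ we obtain a composite of the four phases with $|\rho_*(h)-\hat\rho(h)|\le\delta$ on $\Theta$.

By \eqref{remainder} and \eqref{target}, the second-order Taylor polynomials of $\rho_*(h)$ and $\hat\rho(h)$ differ by $O(\delta+|h|^3)$, uniformly in $\delta$. On the ball $|h|\le\delta^{1/3}$ they differ by $O(\delta)$. Their coefficients therefore differ by $O(\delta^{1/3})$, which proves (ii).

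\step{Proof of (iii).} An interior point $q$ is the barycenter of affinely independent points $q_0,\dots,q_{51}$ of $\K_\mu$. Let $\hat\rho_i(h)$ be the function \eqref{target} associated with $q_i$, and let
\[
\mathcal T:=\Big\{t\in\R^{52}:\ \sum_it_i=1,\ t_i\ge\tfrac1{104}\Big\}.
\]
We apply Theorem~\ref{allfields} with the parameter $\theta=(h,t)$, $|h|\le1$, $t\in\mathcal T$, the phases $t_i(I_3\pm\mu\,\E(h))$, and $\tau_0=I_3$. The function $\sum_it_i\hat\rho_i(h)$ satisfies (b), as is seen by juxtaposing the families \eqref{absdc} of the $\hat\rho_i$. We obtain one geometry, whose triple $q(t)$ is continuous in $t$. As above,
\[
q(t)=\sum_it_iq_i+O(\delta^{1/3})\qquad\text{uniformly on }\mathcal T .
\]
The affine map $t\mapsto\sum_it_iq_i$ is a homeomorphism of $\mathcal T$ onto a neighborhood of $q$. For small $\delta$, Brouwer's theorem thus gives $t\in\mathcal T$ with $q(t)=q$.\qed

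\bigskip

\noindent\textit{Proof of Corollary~\ref{cor}.}
A non-negative quadratic form on $\R^{3\times3}$ is a sum of nine squares, whence \eqref{sos}. Inequality \eqref{K3} for $X=h\otimes j$ implies \eqref{twosided}. The set of the tensors \eqref{sos} is closed, since the trace of $G$ equals $\sum_i\tr\Delta(e_i,e_i)$. Finally, by \eqref{nine}, any such tensor satisfies $(I_3,0,\Delta)\in\K_\mu$ for $\mu$ large, and Theorem~\ref{main}\,(ii) applies.\qed

\begin{Rem}\label{contrast}
The contrast cannot be prescribed at will in Theorem~\ref{main}\,(ii). Consider a periodic medium with $\rho\equiv I_3$ and $\HR(h)=\E(R(y)h)$. By \eqref{absexp}, its gap is represented by $G(X)=\langle|\Pi\HR[X]|^2\rangle$, where $\Pi$ projects on the divergence free fields with mean zero. For a unit vector $n$ and $v\in\mathbb C^3$, one has $\sum_k|n\times(v\times e_k)|^2=|v|^2+|n\cdot v|^2$. Fourier series then give
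\[
G(I_3)\le2\big\langle\|R-\langle R\rangle\|^2\big\rangle\le2\sum_{i,k}G(e_i\otimes e_k).
\]
The only non-negative form representing $(h\cdot j)^2$ is $(\tr X)^2$, which violates this inequality. So $(h\cdot j)^2$ is not a limit of gaps of such media. We leave open the description of the range for given $\alpha<\beta$.
\end{Rem}

\subsection{Higher-order terms}

Theorem~\ref{allfields} accounts for all the terms of the expansion at once. For a field of fixed direction the answer takes a classical form. Call \emph{Drude composite} a periodic resistivity $\rho(y)I_3+r(y)\E(h)$, where $\rho>0$, $\rho$ and $\rho^{-1}$ are bounded, and $|r|\le\mu\rho$.

\begin{Prop}\label{ray}
Let $h_0$ be a unit vector. A function $\hat\sigma:[-t_0,t_0]\to\R^{3\times3}$, with $\hat\sigma(0)$ positive definite, is a uniform limit of effective conductivities $t\mapsto\sigma_*(th_0)$ of Drude composites if and only if
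\begin{equation}\label{stieltjes}
\hat\sigma(t)=\int_{[-\mu,\mu]}\frac{\mathrm d\nu(s)}{1+\mathrm its},
\end{equation}
where $\nu$ is a measure with values in the non-negative Hermitian matrices, such that $\nu(-A)=\overline{\nu(A)}$ for all Borel sets $A$.
\end{Prop}

So the higher-order terms along a line obey the conditions of a Hausdorff moment problem, and no others. The necessity of such a formula is well known for antisymmetric perturbations, see \cite{AvMa}. The point here is the converse.

\begin{proof}
We use the notation of Lemma~\ref{abstract} for a Drude composite. Let $\Pi'$ project on the sum of the ranges of $V$ and $\Pi$, and set $F:=V(V^\T V)^{-1}$. Then $\Pi'(I+K(h))\hat J(h)=F\rho_*(h)$ and $F^\T\hat J(h)=I_3$, so that
\[
\sigma_*(th_0)=F^\T\big(I+t\,\Pi'K(h_0)\Pi'\big)^{-1}F .
\]
The spectral theorem for the real antisymmetric operator $\Pi'K(h_0)\Pi'$ gives \eqref{stieltjes}, with total mass $\sigma_*(0)$. By weak-$*$ compactness, the formula persists in the limit.

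Conversely, by approximation we may assume that $\nu$ is a finite sum
\[
\nu=\sum_a\big(v_av_a^*\,\delta_{\mu_a}+\bar v_a\bar v_a^*\,\delta_{-\mu_a}\big),\qquad v_a\in\mathbb C^3,\quad|\mu_a|\le\mu .
\]
Let $w\in\mathbb C^3$ be a unit vector with $\E(h_0)w=\mathrm iw$. It is orthogonal to $\bar w$. The real matrices $W_a:=wv_a^*+\bar w\bar v_a^*$ then satisfy
\[
\hat\sigma(t)=\sum_aW_a^\T\big(I_3+t\mu_a\E(h_0)\big)^{-1}W_a .
\]
We conclude by Proposition~\ref{real} below, with $m=0$ and $\sigma_0=I_3$.
\end{proof}

\section{Construction of the microstructures}\label{sec4}

\subsection{Realization of a Schur complement}

Let $\sigma_0,\dots,\sigma_N$ be continuous maps from $\Theta$ into the coercive $3\times3$ matrices. Let $m\ge0$, and let $W_1,\dots,W_N\in\R^{3\times(3+m)}$ have no common non-zero null vector. The matrix
\[
A(\theta):=\sum_{a=1}^NW_a^\T\sigma_a(\theta)W_a
\]
is coercive. Hence, for $\lambda\in\R^3$, there is a unique $\zeta\in\R^m$ such that the last $m$ components of $A(\theta)(\lambda,\zeta)$ vanish. The Schur complement $\hat\sigma(\theta)$ is defined by
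\begin{equation}\label{schur}
A(\theta)(\lambda,\zeta)=\big(\hat\sigma(\theta)\lambda,\,0\big).
\end{equation}

\begin{Prop}\label{real}
For any $\delta>0$ there exist $\kappa>0$ and a periodic composite with conductivities $\sigma_1,\dots,\sigma_N$, $\kappa\sigma_0$, $\kappa^{-1}\sigma_0$, whose geometry does not depend on $\theta$, such that $|\sigma_*(\theta)-\hat\sigma(\theta)|\le\delta$ for all $\theta\in\Theta$.
\end{Prop}

The matrix $\hat\sigma$ is the axial conductivity of an insulated cylinder $\R^3\times\omega$, $\omega\subset\R^m$, filled with the material $A$. The proof replaces this cylinder by a network with nodes in $\Z^{3+m}$. Its elements are small cubes of the given materials, and its nodes are highly conducting bodies in $\R^3$.

\begin{proof}
The Schur complement depends continuously on the $W_a$, uniformly on $\Theta$. So we may assume that $W_a=Z_a/q$, where $q\ge1$ is an integer and $Z_a$ has integer entries. Fix $\theta$ and a unit vector $\lambda$, and let $\xi:=(\lambda,\zeta)$ be given by \eqref{schur}. The vectors $F_a:=\sigma_a(\theta)Z_a\xi$ satisfy
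\begin{equation}\label{balance}
\sum_aZ_a^\T F_a=\big(q^2\hat\sigma(\theta)\lambda,\,0\big).
\end{equation}
The construction depends on two large integers $L$, $n$ and on $\kappa$. Constants do not depend on $\theta,\lambda$, and depend on $L,n,\kappa$ only as their subscripts indicate.

\step{First step: a cube with electrodes.}
The boundary of $Q_L:=[0,L]^3$ is tiled by $6L^2$ unit squares $S$. Let $\nu_S$ be the outer normal of $S$, and let $p_S\in\Z^3$ be its vertex with the smallest coordinates. The \emph{electrode} $S'$ is the closed square of side $1/2$ concentric with $S$. Pairing opposite squares, we get for any $F\in\R^3$,
\begin{equation}\label{moments}
\sum_SF\cdot\nu_S=0,\qquad\sum_S(F\cdot\nu_S)\,p_S=L^3F .
\end{equation}
The electrodes are at mutual distance larger than $1/4$. Choose smooth functions $0\le\varphi_S\le1$, equal to $1$ near $S'$, supported within distance $1/8$ of $S'$, with $|\nabla\varphi_S|\le C$. For $E\in\R^3$, set
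\[
u_E(y):=E\cdot y+\sum_S\varphi_S(y)\,E\cdot(p_S-y).
\]
This function equals the constant $E\cdot p_S$ near $S'$.

Next, consider the unit cube of $Q_L$ having $S$ as a face. In this cube let $\psi_S$ be the gradient of a harmonic function whose outer normal derivative is $4\cdot\mathbf 1_{S'}-1$ on $S$ and $0$ on the five other faces. Extend $\psi_S$ by zero, and set
\[
j_F:=F+\sum_S(F\cdot\nu_S)\,\psi_S .
\]
This field is divergence free inside $Q_L$. Its normal trace is $4F\cdot\nu_S$ on $S'$ and vanishes outside the electrodes, so the flux through $S'$ is $F\cdot\nu_S$. Each of the $6L^2$ corrections has a bounded $L^2$ norm, and at most six of them overlap. Therefore
\begin{equation}\label{layer}
\int_{Q_L}|\nabla u_E-E|^2\le CL^2|E|^2,\qquad\int_{Q_L}|j_F-F|^2\le CL^2|F|^2 .
\end{equation}

\step{Second step: the network.}
The \emph{nodes} are the points $x=(k,z)\in\Z^3\times\Z^m$. A \emph{block} is a copy of a cube $Q_{L'}$, together with a base node $x$ and an integer matrix $Z\in\Z^{3\times(3+m)}$. Its electrode $S'$ is attached to the node $x+Z^\T p_S$. We equip the block with the potential $\xi\cdot x+u_{Z\xi}$ and with a current $j_F$. Near any electrode attached to a node $x'$, this potential equals $\xi\cdot x'$.

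Let $\Lambda:=\{1,\dots,n\}^m$, a single point if $m=0$. For each $a\in\{1,\dots,N\}$ and each base node in $\Z^3\times\Lambda$, take a \emph{main block} with $L'=L$, $Z=Z_a$, $F=F_a$, made of the material $\sigma_a$. Let $w_{a,S}\in\Z^m$ consist of the last $m$ components of $Z_a^\T p_S$. The total current delivered by the main blocks to the node $(k,z)$ is
\[
g(z):=\sum_{a,S}(F_a\cdot\nu_S)\,\mathbf 1_\Lambda(z-w_{a,S}).
\]
By \eqref{moments} and \eqref{balance},
\begin{equation}\label{vanish}
\sum_{a,S}F_a\cdot\nu_S=0,\qquad\sum_{a,S}(F_a\cdot\nu_S)\,w_{a,S}=0 .
\end{equation}
If $m=0$, then $g=0$. Otherwise, let $(T_if)(z):=f(z-e_i)$ be the shifts on $\Z^m$. Taylor's formula for the Laurent monomial $T^w=T_1^{w_1}\cdots T_m^{w_m}$ reads
\[
T^w=1+\sum_iw_i(T_i-1)+\sum_{i,l}(T_i-1)(T_l-1)\,\mathcal P^w_{il}(T),
\]
with Laurent polynomials $\mathcal P_{il}^w$ depending only on $w$. In view of \eqref{vanish},
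\[
g=\sum_{i=1}^m(T_i-1)f_i,\qquad f_i:=\sum_{a,S,l}(F_a\cdot\nu_S)\,\mathcal P_{il}^{w_{a,S}}(T)\,(T_l-1)\mathbf 1_\Lambda .
\]
The function $(T_l-1)\mathbf 1_\Lambda$ is supported by $2n^{m-1}$ points. Hence $|f_i|\le C_L$, and $f_i$ is supported in a set $\Lambda'$ of at most $C_Ln^{m-1}$ points, which does not depend on $\theta,\lambda$.

For each $i\in\{1,\dots,m\}$ and each base node $(k,z)\in\Z^3\times\Lambda'$, add an \emph{auxiliary block} with $L'=1$, $Z=e_1\otimes e_{3+i}$, $F=-f_i(z)e_1$, made of the material $\sigma_1$. It delivers the current $f_i(z)$ to $(k,z)$ and the current $-f_i(z)$ to $(k,z+e_i)$. Altogether the auxiliary blocks deliver $-g(z)$ to $(k,z)$. The total current delivered to each node is now zero.

\step{Third step: embedding in $\R^3$.}
Shrink all the blocks by the factor
\[
\ell:=\big(q^2L^3n^m\big)^{-1}.
\]
The sides of the blocks based at the nodes $(0,z)$ then add up to at most $N/L^2+C_L/n$. This is less than $1/2$ if $L$ and then $n$ are large. Translate these blocks, without rotating them, to disjoint closed cubes in $Y$. Place each block based at $(k,z)$ at the translate by $k$ of the corresponding block based at $(0,z)$.

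Only finitely many $z$ occur in nodes attached to an electrode, and each node is attached to finitely many electrodes. To each such node $x$ we associate a bounded connected Lipschitz open set $\omega_x$, disjoint from the blocks, with the following properties:
\begin{itemize}
\item $\omega_{(k,z)}=\omega_{(0,z)}+k$, and the closures $\overline{\omega}_x$ are pairwise disjoint;
\item $\overline\omega_x$ meets the union of the blocks exactly along the electrodes attached to $x$.
\end{itemize}
To do so, put a thin square pad on the outer side of each electrode. For each $z$, choose a small ball in $Y$, disjoint from the blocks, the pads and the other balls, and repeat it periodically. Join the ball of the node $(0,z)$ to each pad attached to this node by a smooth arc, whose interior avoids all blocks, pads and balls. Since the dimension is three, a small perturbation makes the projections of these finitely many arcs on the torus $\R^3/\Z^3$ simple and pairwise disjoint. Then $\omega_{(0,z)}$ is formed by the ball, its pads, and thin tubes around its arcs.

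The conductivity $\sigma$ is the prescribed one in the blocks, $\kappa\sigma_0$ in the sets $\omega_x$, and $\kappa^{-1}\sigma_0$ elsewhere. Let $c$ be equal to $1$, $\kappa$, $\kappa^{-1}$ in these three regions. The assumption of Lemma~\ref{hyper} holds with a constant $\gamma$ depending only on $\sigma_0,\dots,\sigma_N$.

\step{Fourth step: approximate solutions.}
In a block $y_0+\ell Q_{L'}$ based at $x$, set
\[
u(y):=\xi\cdot x+u_{Z\xi}\Big(\frac{y-y_0}\ell\Big),\qquad j(y):=\frac1\ell\,j_F\Big(\frac{y-y_0}\ell\Big).
\]
In $\omega_x$ set $u:=\xi\cdot x$. The two formulas for $u$ agree near the electrodes. They define a smooth function in a neighborhood of the blocks and of the sets $\overline\omega_x$, such that $u-\lambda\cdot y$ is periodic. We extend $u-\lambda\cdot y$ to $\R^3$ with a periodic cut-off function, so that $\langle\nabla u\rangle=\lambda$.

In $\omega_x$, let $j$ be the gradient of a harmonic function whose normal trace continues that of the blocks on the electrodes and vanishes on the rest of $\partial\omega_x$. This Neumann problem is solvable by the second step. Set $j:=0$ elsewhere. Then $j$ is periodic and divergence free in $\R^3$.

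The fields $\nabla u$ and $j$ do not depend on $\kappa$, and their norms in $L^2(Y)$ are at most $C_{L,n}$. The residual $c^{-1}|j-\sigma\nabla u|^2$ equals $\kappa^{-1}|j|^2$ in $\omega_x$, and $\kappa^{-1}|\sigma_0\nabla u|^2$ in the poor conductor. By \eqref{layer} and the equality $F_a=\sigma_aZ_a\xi$, its integral over a main block is at most $C\ell L^2$. Over an auxiliary block it is at most $C_L\ell$. Therefore
\begin{equation}\label{residual}
\big\langle c^{-1}|j-\sigma\nabla u|^2\big\rangle\le C\ell L^2n^m+C_L\,\ell\,n^{m-1}+\frac{C_{L,n}}\kappa\le\frac CL+\frac{C_L}n+\frac{C_{L,n}}\kappa=:\eta .
\end{equation}

To compute $\langle j\rangle$, let $\lambda'\in\R^3$, and let $u'$ be built like $u$ from the vector $\xi':=(\lambda',0)$. By \eqref{hill}, $\langle j\rangle\cdot\lambda'=\langle j\cdot\nabla u'\rangle$. The integrand vanishes outside the blocks. By an integration by parts and \eqref{moments}, its integral over a block is
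\[
\ell\sum_S(F\cdot\nu_S)\ \xi'\cdot(x+Z^\T p_S)=\ell\,L'^3\,F\cdot Z\xi' .
\]
This is zero for an auxiliary block, since $Z\xi'=0$. Summing over the main blocks of $Y$ and using \eqref{balance}, we find
\[
\langle j\rangle=\ell L^3n^mq^2\,\hat\sigma(\theta)\lambda=\hat\sigma(\theta)\lambda .
\]
As the unit vector $\lambda$ is arbitrary, Lemma~\ref{hyper} and \eqref{residual} give
\[
|\sigma_*(\theta)-\hat\sigma(\theta)|^2\le\gamma^{-1}\eta\,|\sigma_*(\theta)|\le\gamma^{-1}\eta\,\big(|\hat\sigma(\theta)|+|\sigma_*(\theta)-\hat\sigma(\theta)|\big).
\]
The function $\hat\sigma$ is bounded on $\Theta$, and $\eta$ is made arbitrarily small by choosing $L$, then $n$, then $\kappa$. This proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{allfields}}

\noindent\textit{(a) implies (b).} Fix $\theta_1,\dots,\theta_M$. Let $\mathcal G$ be the convex cone generated by the arrays
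\[
\big((J^l)^\T\tau(\theta_k)J^k\big)_{1\le k,l\le M},\qquad\tau\in\F,\quad J^1,\dots,J^M\in\R^{3\times3}.
\]
The generators with $\sum_k\|J^k\|^2=1$ form a compact set, on which the sum of the traces of the diagonal blocks is positive. Hence $\mathcal G$ is closed. For an $\F$-composite, \eqref{introdc} shows that the array with entries $\rho_*(\theta_k)$ is an average of elements of $\mathcal G$, so it belongs to $\mathcal G$. The same then holds for the limit $\hat\rho$, and this is \eqref{gram}.

\step{(b) implies the last assertion.} Assume \eqref{gram}, with $1\le a\le N$. Stack the matrices $J_a^k$ into a map $\mathbf J^k:\R^3\to\R^{3N}$, and let $\boldsymbol\tau(\theta)$ be block diagonal with blocks $\tau_a(\theta)$. Set
\[
\mathbf E^k:=\boldsymbol\tau(\theta_k)\,\mathbf J^k\,\hat\rho(\theta_k)^{-1},\qquad\mathcal V:=\bigcap_{l=1}^M\ker(\mathbf J^l)^\T,\qquad m:=\dim\mathcal V .
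\]
Condition \eqref{gram} means that $(\mathbf J^l)^\T\mathbf E^k=I_3$ for all $k,l$. In particular, the range of $\mathbf E^k-\mathbf E^1$ lies in $\mathcal V$. Let $\mathbf W\in\R^{3N\times(3+m)}$ be formed by the columns of $\mathbf E^1$ followed by a basis of $\mathcal V$. Then $\mathbf W$ is injective, and $\mathbf W^\T\mathbf J^kv=(v,0)$ for all $v\in\R^3$. For each $k$ and $\lambda$ there is $\zeta$ with $\mathbf E^k\lambda=\mathbf W(\lambda,\zeta)$, whence
\[
\mathbf W^\T\boldsymbol\tau(\theta_k)^{-1}\mathbf W(\lambda,\zeta)=\mathbf W^\T\mathbf J^k\hat\rho(\theta_k)^{-1}\lambda=\big(\hat\rho(\theta_k)^{-1}\lambda,\,0\big).
\]
Let $W_a$ be the blocks of three rows of $\mathbf W$, and let $\sigma_a:=\tau_a^{-1}$ for $0\le a\le N$. The Schur complement \eqref{schur} then equals $\hat\rho^{-1}$ at $\theta_1,\dots,\theta_M$. By Proposition~\ref{real}, there are composites of the required type whose effective resistivity is arbitrarily close to $\hat\rho$ at these points. Using a dense sequence $(\theta_k)$, we obtain composites whose effective resistivities converge to $\hat\rho$ on a dense subset of $\Theta$.

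It remains to check equicontinuity. These composites have the form $c(y)\tau_y(\theta)$, where $\tau_y$ lies in the compact set $\F':=\F\cup\{\tau_0\}$. Let $\gamma>0$ be a common coercivity constant of $\F'$, and let $J'$ be the current corrector of $\rho(\theta')^\T$. By \eqref{hill},
\[
\rho_*(\theta)-\rho_*(\theta')=\big\langle J'^\T\big(\rho(\theta)-\rho(\theta')\big)J(\theta)\big\rangle .
\]
For a unit vector $v$, we also have $\gamma\langle c|J(\theta)v|^2\rangle\le|\rho_*(\theta)|$ and $\gamma\langle c|J'v|^2\rangle\le|\rho_*(\theta')|$. Hence
\[
|\rho_*(\theta)-\rho_*(\theta')|\le\gamma^{-1}\,|\rho_*(\theta)|^{1/2}\,|\rho_*(\theta')|^{1/2}\,\max_{\tau\in\F'}|\tau(\theta)-\tau(\theta')| .
\]
Taking $\theta'=\theta_1$ shows that the effective resistivities are uniformly bounded on $\Theta$. The same inequality then shows that they are equicontinuous, so they converge uniformly to $\hat\rho$. Finally, the choice $\tau_0\in\F$ gives (a).\qed

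\section{The isotropic case}\label{sec5}

Up to a rescaling of $h$, we take $\mu=1$. Consider an isotropic triple
\begin{equation}\label{isotriple}
\rho_*=\varrho\,I_3,\qquad\HR_*(h)=\varrho\,\mu_*\,\E(h),\qquad\Delta(h,h)=\varrho\,\big(m_\perp(|h|^2I_3-h\otimes h)+m_\parallel\,h\otimes h\big),
\end{equation}
with $\varrho>0$. By Theorem~\ref{main}, it is a limit of triples of composites satisfying \eqref{mob} if and only if it belongs to $\K_1$.

\begin{Prop}\label{iso}
The triple \eqref{isotriple} belongs to $\K_1$ if and only if $(\mu_*,m_\perp,m_\parallel)$ satisfies \eqref{isorange}.
\end{Prop}

\begin{proof}
We may assume that $\varrho=1$. Decompose $X=X_0+X_1+X_2$ into its scalar, antisymmetric and traceless symmetric parts. For a rotation $O$, conditions \eqref{K1}--\eqref{K3} are preserved when $V_a$ and $G(X)$ are replaced by $OV_aO^\T$ and $G(O^\T XO)$. They are linear in $(T_+,T_-,G)$, so we can average over the rotations and assume that $T_\pm$ and $G$ are invariant. By Schur's lemma, each of them is then a multiple of the identity on each of the three subspaces. Thus $G(X)=\sum_ld_l\|X_l\|^2$, and \eqref{K2} gives
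\begin{equation}\label{md}
m_\parallel=\tfrac13d_0+\tfrac23d_2,\qquad m_\perp=\tfrac12(d_1+d_2).
\end{equation}
Likewise, for each sign and each $k\in\{0,1,2\}$, the family $(V_a)$ may be taken to contain one multiple of an orthonormal basis of the $k$-th subspace, and nothing else. Normalize such a multiple by $\sum V^\T V=I_3$. Then $\sum V^\T\E(h)V=t_k\,\E(h)$ and $\sum|\E[XV^\T]|^2=\sum_lg_{kl}\|X_l\|^2$, with
\[
\begin{array}{c|c|ccc}
k&t_k&g_{k0}&g_{k1}&g_{k2}\\\hline
0&1&0&2&0\\
1&1/2&2&1/2&1/2\\
2&-1/2&0&1/2&9/10
\end{array}
\]
Indeed, $3t_k=\sum\tr\Cof V$ and $2\tr\Cof V=(\tr V)^2-\tr(V^2)$. Since $|\E[Z]|^2=2\|Z_1\|^2$, the choices $X=I_3$ and $X=\E(e_3)$ give $g_{k0}$ and $g_{k1}$. The trace of the quadratic form is $g_{k0}+3g_{k1}+5g_{k2}=2\sum\|V\|^2=6$, which gives $g_{k2}$.

Let $p_k$ be the total weight of the $k$-th subspace, which can be shared freely between the two signs. We find that the triple is in $\K_1$ if and only if \eqref{md} holds for some $p_k\ge0$, $d_l\ge0$ such that $p_0+p_1+p_2=1$ and
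\begin{equation}\label{pd}
|\mu_*|\le\frac{1+p_0}2,\qquad d_0\le2p_1,\qquad d_1\le2p_0+\frac{p_1+p_2}2-2\mu_*^2,\qquad d_2\le\frac{p_1}2+\frac{9p_2}{10}.
\end{equation}

\step{Necessity.} By \eqref{md} and \eqref{pd},
\begin{gather*}
2m_\perp+m_\parallel=\tfrac13d_0+d_1+\tfrac53d_2\le2-2\mu_*^2,\\
m_\parallel\le p_1+\tfrac35p_2\le1-p_0,\qquad\tfrac32m_\parallel-2m_\perp=\tfrac12d_0-d_1\le1-p_0 .
\end{gather*}
Since $1-p_0\le\min(1,2-2|\mu_*|)$, we obtain \eqref{isorange}.

\step{Sufficiency.} Set $p:=\max(m_\parallel,\frac32m_\parallel-2m_\perp)\in[0,1]$, $(p_0,p_1,p_2):=(1-p,p,0)$ and $d_0:=2p$. The first two conditions of \eqref{pd} hold, and the other two read $d_1\le2-\frac32p-2\mu_*^2$ and $d_2\le p/2$.

If $4m_\perp\ge m_\parallel$, then $p=m_\parallel$. We take $d_2:=p/2$ and $d_1:=2m_\perp-p/2\ge0$. The bound on $d_1$ is the inequality $2m_\perp+m_\parallel\le2(1-\mu_*^2)$.

If $4m_\perp<m_\parallel$, we take $d_1:=0$ and $d_2:=2m_\perp\le p/2$. The bound on $d_1$ holds because $2\mu_*^2\le2(1-p/2)^2\le2-\frac32p$. In both cases \eqref{md} is satisfied.
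\end{proof}

\begin{Rem}
For $\mu_*=0$, the pair $(m_\parallel,m_\perp)$ fills the pentagon with vertices $(0,0)$, $(\frac23,0)$, $(1,\frac14)$, $(1,\frac12)$, $(0,1)$. So an isotropic response may have a purely longitudinal gap, but only up to $m_\parallel=\frac23$. This restriction is not visible in \eqref{twosided}: it requires \eqref{K3} on matrices of higher rank.
\end{Rem}

\begin{Rem}
The construction also gives the optimal size of the sign inversion of the Hall effect discovered in \cite{BM1}. Consider a Drude composite with $0\le r\le\rho$, whose $\rho_*$ and $\HR_*$ are as in \eqref{isotriple}. With $J=J(0)$, we have $3\varrho=\langle\rho\|J\|^2\rangle$ and $3\varrho\mu_*=\langle r\tr\Cof J\rangle$. Since $\tr\Cof J\ge-\frac12\|J\|^2$, it follows that $\mu_*\ge-\frac12$. Conversely, by the last row of the table, the function $I_3-\frac12\E(h)$ satisfies \eqref{gram} for the single phase $I_3+\E(h)$, with matrices $J_a^k$ independent of $k$. By Theorem~\ref{allfields}, it is a limit of effective resistivities of mixtures of this phase with $\kappa^{\pm1}I_3$, uniformly for bounded $h$. The value $\mu_*=-\frac12$ is thus approached, and with a vanishing gap.
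\end{Rem}

\end{document}
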